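\documentclass[reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\renewcommand{\d}{{\mathrm d}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\X}{{\bf X}}
\newcommand{\Y}{{\bf Y}}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\erfc}{erfc}
\DeclareMathOperator{\Li}{Li}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{problem}[theo]{Riemann-Hilbert Problem}

\begin{document}

\title[A signed count of real eigenvalues]{A signed count of real eigenvalues and the edge law of the thinned real Ginibre ensemble}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
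Baik and Bothner showed that the limit law of the largest real eigenvalue of a real Ginibre matrix, after independent thinning, is a convex combination of two Fredholm determinants. We give a short self-contained proof. Each determinant is the limiting expectation of a product in which the ordered real eigenvalues carry alternating signs. In finite dimension this expectation generates the sums of all minors of one explicit scalar kernel, and the limit follows by dominated convergence. The proof uses no Pfaffians, regularized determinants or resolvents, and it does not distinguish even from odd dimensions. From the two determinants we also recover the Zakharov-Shabat representation of the law, its right tail and, under proper thinning, its left tail with the constant factor.
\end{abstract}

\maketitle

\section{Introduction and statement of results}

Let $\X_n$ be an $n\times n$ matrix with independent standard real Gaussian entries, that is, a sample of the real Ginibre ensemble (GinOE). Its real eigenvalues form a Pfaffian point process \cite{FN,BS}, and the largest of them lies at a distance of order one from $\sqrt n$. The limit law was found by Rider and Sinclair \cite{RS}, with a correction by Poplavskyi, Tribe and Zaboronski \cite{PTZ}. Baik and Bothner \cite{BB1} brought it into the form
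\begin{equation}\label{S}
\lim_{n\to\infty}\mathbb P\big(\X_n\text{ has no eigenvalue in }(\sqrt n+t,\infty)\big)=\det(1-\chi_tS\chi_t),\qquad S(x,y):=\frac{\e^{-\frac14(x+y)^2}}{2\sqrt\pi}.
\end{equation}
Here $\chi_t$ is multiplication by the indicator function of $[t,\infty)$, $S$ is the integral operator with kernel $S(x,y)$, and the determinant is taken on $L^2(\R)$. In \cite{BB2} they extended \eqref{S} to the thinned process. The corresponding formul\ae\ for the Gaussian orthogonal ensemble are due to Ferrari and Spohn \cite{FS} and to Forrester \cite{F}. The purpose of this paper is to prove the main theorem of \cite{BB2}, and with it \eqref{S}, by a direct calculation.

\subsection{Fredholm determinant formula}
Fix $\gamma\in[0,1]$ and keep each real eigenvalue of $\X_n$ independently with probability $\gamma$. Let $\lambda^\gamma_{\max}(\X_n)$ be the largest eigenvalue kept, with value $-\infty$ if there is none. If $N_n(\theta)$ is the number of real eigenvalues in $(\theta,\infty)$ before thinning, then conditioning on $\X_n$ gives
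\begin{equation}\label{thin}
\mathbb P\big(\lambda^\gamma_{\max}(\X_n)\le\theta\big)=\E\,(1-\gamma)^{N_n(\theta)}.
\end{equation}
We will replace the power on the right by the alternating product
\begin{equation}\label{Q}
Q_N(a):=\prod_{i=1}^N\big(1+(-1)^ia\big)=(1-a)(1+a)(1-a)\cdots,\qquad Q_0(a):=1,
\end{equation}
whose expectation is much easier to compute. For integers $k\ge1$ put
\begin{equation}\label{f}
c_k:=\frac1{2^{k/2}\Gamma(k/2)},\qquad f_k(x):=c_kx^{k-1}\e^{-\frac12x^2},\qquad d_k:=f_k-f_{k-1},
\end{equation}
and let $c_k$, $f_k$ and $d_k$ vanish for $k\le0$. Our starting point is an exact formula.

\begin{prop}\label{finite}
For all $n\ge1$, $\theta\in\R$ and $a\in\mathbb C$,
\begin{equation}\label{exact}
\E\,Q_{N_n(\theta)}(a)=1+\sum_{m=1}^n(-a)^m\sum_{n\ge k_1>\dots>k_m\ge1}\ \int_{\theta<x_1<\dots<x_m}\det\big[d_{k_i}(x_j)\big]_{i,j=1}^m\,\d x.
\end{equation}
\end{prop}

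Letting $n\to\infty$ in \eqref{exact} leads to the main theorem. Write $\bar\gamma:=\gamma(2-\gamma)$ and
\begin{equation}\label{w}
w_\pm:=\sqrt{\frac{1\pm\sqrt{\bar\gamma}}{2(2-\gamma)}}=\frac12\left(1\pm\sqrt{\frac{\gamma}{2-\gamma}}\,\right),
\end{equation}
where the second equality is checked by squaring.

\begin{theo}\label{main}
For every $t\in\R$ and $a\in\mathbb C$,
\begin{equation}\label{signed}
\lim_{n\to\infty}\E\,Q_{N_n(\sqrt n+t)}(a)=\det(1-a\chi_tS\chi_t).
\end{equation}
For every $(t,\gamma)\in\R\times[0,1]$ the limit $P(t;\gamma):=\lim_{n\to\infty}\mathbb P\big(\lambda^\gamma_{\max}(\X_n)\le\sqrt n+t\big)$ exists, and
\begin{equation}\label{BB}
P(t;\gamma)=w_-\det\big(1+\sqrt{\bar\gamma}\,\chi_tS\chi_t\big)+w_+\det\big(1-\sqrt{\bar\gamma}\,\chi_tS\chi_t\big).
\end{equation}
\end{theo}

The second assertion is \cite[Theorem 1.8]{BB2}. The first gives each of its two determinants a probabilistic meaning.

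\subsection{Integrability of the thinned process}
The distribution function $P(t;\gamma)$ can also be expressed through the following inverse scattering problem for the Zakharov-Shabat system.

\begin{problem}[{\cite{BB1}}]\label{rhp}
Let $x\in\R$, $\gamma\in[0,1]$ and $r(z):=-\im\sqrt\gamma\,\e^{-z^2/4}$. Find a $2\times2$ matrix function $\Y(z)$ such that
\begin{enumerate}
\item $\Y$ is analytic in the upper and lower half-planes and continuous up to $\R$ from each side;
\item its boundary values on $\R$ obey
$\Y_+(z)=\Y_-(z)\begin{bmatrix}1-|r(z)|^2&-\bar r(z)\e^{-2\im xz}\\ r(z)\e^{2\im xz}&1\end{bmatrix}$;
\item $\Y(z)=\mathbb I+\Y_1(x,\gamma)z^{-1}+\mathcal O(z^{-2})$ as $z\to\infty$.
\end{enumerate}
\end{problem}

\begin{theo}[{\cite[Theorem 1.9]{BB2}}]\label{ZS}
Problem \ref{rhp} has a unique solution. Let $y(x;\gamma):=2\im Y_1^{12}(x,\gamma)$ and $\mu(t;\gamma):=-\frac\im2\int_t^\infty y(\frac x2;\gamma)\,\d x$. Then, for all $(t,\gamma)\in\R\times[0,1]$,
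\begin{equation}\label{ZSf}
P(t;\gamma)=\exp\left[-\frac18\int_t^\infty(x-t)\Big|y\Big(\frac x2;\bar\gamma\Big)\Big|^2\d x\right]\Big(w_-\e^{\frac12\mu(t;\bar\gamma)}+w_+\e^{-\frac12\mu(t;\bar\gamma)}\Big).
\end{equation}
\end{theo}

\begin{cor}[{\cite[Corollary 1.11]{BB2}}]\label{gen}
The variable $N_n(\sqrt n+t)$ converges in distribution. For $\gamma\in[0,1]$, the probability generating function of its limit, evaluated at $1-\gamma$, is the right hand side of \eqref{ZSf}.
\end{cor}

\subsection{Tail expansions}
Both tails can be read off from \eqref{BB} without steepest descent. Let $\Li_s(z)=\sum_{k\ge1}z^k/k^s$ and $\eta_k:=\sum_{j=1}^{k-1}(j(k-j))^{-1/2}$.

\begin{theo}[{cf.\ \cite[Theorem 1.13 and Lemma 1.14]{BB2}}]\label{tails}
For $\gamma\in[0,1]$ we have $P(t;\gamma)=1-\frac\gamma4\erfc(t)+\mathcal O(t^{-2}\e^{-2t^2})$ as $t\to+\infty$. For $\gamma\in[0,1)$, as $t\to-\infty$,
\begin{equation}\label{left}
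\ln P(t;\gamma)=\frac{t}{2\sqrt{2\pi}}\Li_{\frac32}(\bar\gamma)+\frac12\ln\frac2{2-\gamma}+\frac1{4\pi}\sum_{k=1}^\infty\frac{\eta_k-\pi}{k}\,\bar\gamma^k+o(1).
\end{equation}
\end{theo}

Expansion \eqref{left} also holds at $\gamma=1$. That case is due to FitzGerald, Tribe and Zaboronski \cite{FTZ1}, and it is reproved neither in \cite{BB2} nor here.

\subsection{Methodology and outline of paper}
The proof of \eqref{BB} in \cite{BB2} follows the operator method of Tracy and Widom \cite{TW}. It reduces a regularized determinant of the matrix Pfaffian kernel to a scalar determinant times a $3\times3$ determinant of resolvent inner products. It then finds the limit of each entry, treats odd $n$ by a separate comparison, and simplifies the result with four integral identities and a differential identity from \cite{FS}. The reduction to scalar determinants has since been developed for general classes of kernels \cite{Kr,FTZ2,Bo,BJ}. We bypass this reduction, and the Pfaffian kernel as well.

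Section \ref{s2} proves Proposition \ref{finite}. The signs in \eqref{Q} cancel the absolute value in the Jacobian of Edelman, Kostlan and Shub \cite{EKS}, which leaves the average of a polynomial. This cancellation was discovered by Tribe and Zaboronski \cite{TZ1,TZ2}, who used it to derive the Pfaffian process in the bulk, and their work is the closest to ours. The polynomial is averaged by expanding in Schur functions, as in \cite{SK,SS}. The two Gaussian integrals needed here are known, and we prove both in Appendix \ref{app}.

Section \ref{s3} takes the limit, which requires only $L^1$ convergence of one explicit function. Section \ref{s4} identifies the limit by a continuous version of the Canada Day theorem of Hone, Lundmark and Szmigielski \cite{HLS} on the sum of all minors of a symmetric matrix. Our proof of that version is the flipping argument of \cite{GLS}, which becomes very short in the continuum. To our knowledge, the use of \eqref{Q}, formula \eqref{exact} and the link with \cite{HLS} are new.

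The proof of Theorem \ref{main} is complete after Section \ref{s4}, and the last two sections derive its consequences by established methods. Section \ref{s5} uses the Marchenko equations, compare \cite{Dy,Kr,Bo}. Section \ref{s6} uses Kac's random walk method \cite{Ka}, which was applied to the GinOE in \cite{PTZ,FTZ1,FTZ2}.

\section{Proof of Proposition \ref{finite}}\label{s2}

Write $p_n(x):=\det(x-\X_n)$, $p_0:=1$, and
\[
\Delta(x_1,\dots,x_m):=\prod_{i<j}(x_i-x_j)=\det\big[x_j^{m-i}\big]_{i,j=1}^m.
\]
Almost surely the zeros of $p_n$ are simple. The two Gaussian integrals are as follows.

\begin{lem}[{cf.\ \cite{EKS}}]\label{EKS}
Let $n\ge1$, and let $F$ be a nonnegative measurable function of a real number and a monic real polynomial of degree $n-1$. Then
\[
\E\sum_{\lambda\in\R:\ p_n(\lambda)=0}F\Big(\lambda,\frac{p_n}{\,\cdot-\lambda}\Big)=c_n\int_\R\e^{-\frac12x^2}\,\E\big[\,|p_{n-1}(x)|\,F(x,p_{n-1})\big]\,\d x.
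\]
\end{lem}

\begin{lem}[{\cite{SK}, see also \cite{FR}}]\label{Schur}
For integers $\kappa_1\ge\dots\ge\kappa_\nu\ge0$, let $s_\kappa(\X_\nu):=\det[z_j^{\kappa_i+\nu-i}]_{i,j=1}^\nu/\Delta(z)$, where $z_1,\dots,z_\nu$ are the eigenvalues of $\X_\nu$. Then
\[
\E\,s_\kappa(\X_\nu)=\prod_{i=1}^\nu\frac{c_{\nu-i+1}}{c_{\nu-i+1+\kappa_i}}\quad\text{if every $\kappa_i$ is even},\qquad \E\,s_\kappa(\X_\nu)=0\quad\text{otherwise}.
\]
\end{lem}

\subsection{The signed count}
At the $i$th largest real zero of $p_n$, the derivative $p_n'$ has sign $(-1)^{i-1}$. Hence
\begin{equation}\label{Z}
Q_{N_n(\theta)}(a)=\prod_{\lambda>\theta}\big(1-a\sgn p_n'(\lambda)\big)=1+\sum_{m=1}^n(-a)^mZ_m,\qquad Z_m:=\sum_{\theta<\lambda_1<\dots<\lambda_m}\ \prod_{j=1}^m\sgn p_n'(\lambda_j),
\end{equation}
where $\lambda$ and the $\lambda_j$ run over real eigenvalues. Fix $m$ and put $\nu:=n-m$. For $\lambda_1<\dots<\lambda_m$ write $p_n(x)=\tilde p(x)\prod_j(x-\lambda_j)$. Then
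\[
\prod_jp_n'(\lambda_j)=\prod_{i<j}(\lambda_j-\lambda_i)\cdot\Delta(\lambda)\prod_j\tilde p(\lambda_j),
\]
so the summand of $Z_m$ is the sign of $\Delta(\lambda)\prod_j\tilde p(\lambda_j)$.

Now apply Lemma \ref{EKS} $m$ times. The $j$th application produces the factor $|p_{n-j}(x_j)|$, which the later ones turn into $|p_\nu(x_j)\prod_{i>j}(x_j-x_i)|$. Thus, for nonnegative and hence for bounded $F$,
\[
\E\sum_{\lambda_1<\dots<\lambda_m}F(\lambda,\tilde p)=c_n\cdots c_{\nu+1}\int_{x_1<\dots<x_m}\e^{-\frac12|x|^2}\,\E\Big[\,\Big|\Delta(x)\prod_jp_\nu(x_j)\Big|\,F(x,p_\nu)\Big]\d x.
\]
In the case of $Z_m$ the sign removes the absolute value, and we obtain
\begin{equation}\label{rho}
\E Z_m=\int_{\theta<x_1<\dots<x_m}\rho(x)\,\d x,\qquad\rho(x):=c_n\cdots c_{\nu+1}\,\e^{-\frac12|x|^2}\,\E\Big[\Delta(x)\prod_{j=1}^mp_\nu(x_j)\Big].
\end{equation}

\subsection{Evaluation of the density}
Let $K=\{k_1>\dots>k_m\}$ run over the $m$-element subsets of $\{1,\dots,n\}$. Denote the complement by $\{l_1>\dots>l_\nu\}$, and let $\kappa_i:=l_i-(\nu-i+1)$ be the number of elements of $K$ below $l_i$. With $z$ the eigenvalues of $\X_\nu$, Laplace expansion of the $n\times n$ Vandermonde determinant $\Delta(x,z)$ along its first $m$ columns gives
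\[
\Delta(x)\prod_{j=1}^mp_\nu(x_j)=\frac{\Delta(x,z)}{\Delta(z)}=\sum_K(-1)^{\kappa_1+\dots+\kappa_\nu}\det\big[x_j^{k_i-1}\big]\,s_\kappa(\X_\nu).
\]
Call a maximal block of consecutive integers in $K$ a \emph{run}, and call $K$ \emph{admissible} if every run that does not contain $n$ has even length. This holds exactly when all $\kappa_i$ are even. By Lemma \ref{Schur} only admissible sets contribute to $\rho$. For such a set the constants combine to
\[
c_n\cdots c_{\nu+1}\cdot\frac{c_\nu\cdots c_1}{c_{l_1}\cdots c_{l_\nu}}=c_{k_1}\cdots c_{k_m}.
\]
Therefore
\begin{equation}\label{adm}
\rho(x)=\sum_{K\text{ admissible}}\det\big[f_{k_i}(x_j)\big].
\end{equation}

To remove the constraint, consider $\sum_K\det[d_{k_i}(x_j)]$, summed over all $m$-element sets, and expand each row $d_k=f_k-f_{k-1}$ by linearity. Terms with two equal rows or with a row $f_0$ vanish. In the others the indices remain in decreasing order. So the coefficient of $\det[f_{k_i}(x_j)]$ counts the ways of raising some elements of $K$ by one so that they stay distinct and at most $n$, with a factor $-1$ for each raised element.

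The choices in different runs are independent. In the run containing $n$, if there is one, nothing can be raised. In any other run, of length $\ell$ say, we may raise the top $0,1,\dots,\ell$ elements. This gives the factor $1-1+\dots+(-1)^\ell$, which is $1$ for even $\ell$ and $0$ for odd $\ell$. The coefficient is thus $1$ if $K$ is admissible and $0$ otherwise. By \eqref{adm},
\[
\rho(x)=\sum_{n\ge k_1>\dots>k_m\ge1}\det\big[d_{k_i}(x_j)\big],
\]
and \eqref{Z}, \eqref{rho} yield \eqref{exact}.\qed

\section{Proof of Theorem \ref{main} - first steps}\label{s3}

Let $\R_+:=(0,\infty)$ and $W_m:=\{x\in\R_+^m:x_1<\dots<x_m\}$. For $A\in L^1(\R_+^2)$ define $M_0(A):=1$ and the integral of all $m\times m$ minors,
\begin{equation}\label{M}
M_m(A):=\int_{W_m\times W_m}\det\big[A(u_i,x_j)\big]\,\d u\,\d x=\frac1{m!}\int_{\R_+^{2m}}\sigma(u,x)\prod_{i=1}^mA(u_i,x_i)\,\d u\,\d x,
\end{equation}
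where $\sigma(u,x):=\prod_{i<j}\sgn(u_j-u_i)\sgn(x_j-x_i)$. The second form follows by expanding the determinant and relabelling the variables. It shows that $M_m$ is continuous on $L^1(\R_+^2)$ and that
\begin{equation}\label{bound}
|M_m(A)|\le\frac{\|A\|_1^m}{m!}.
\end{equation}

Fix $t\in\R$ and set
\[
A_n(u,x):=2\sqrt n\;d_{n-\lfloor2\sqrt n\,u\rfloor}(\sqrt n+t+x).
\]
As a function of $u$, this is constant on cells of length $1/(2\sqrt n)$. The determinant in \eqref{M} vanishes when two of the $u_i$ share a cell, so integration over $u\in W_m$ reproduces the sum over $k_1>\dots>k_m$ in \eqref{exact}. Hence
\begin{equation}\label{series}
\E\,Q_{N_n(\sqrt n+t)}(a)=\sum_{m=0}^\infty(-a)^mM_m(A_n).
\end{equation}
The next lemma contains all the asymptotic analysis that we need. Let $g(x):=\pi^{-1/2}\e^{-x^2}$.

\begin{lem}\label{L1}
As $n\to\infty$, $A_n$ converges in $L^1(\R_+^2)$ to $A_\infty(u,x):=-\frac12g'(t+u+x)$.
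\end{lem}

\begin{proof}
Take $n\ge4t^2$, so that $v:=\sqrt n+t+x\ge\frac12\sqrt n$. Put $k:=n-\lfloor2\sqrt n\,u\rfloor$. We may assume $k\ge1$, since otherwise $A_n(u,x)=0$. With $r_k:=\sqrt{k-1}$ and $b_k:=c_{k-1}/c_k$, definition \eqref{f} gives
\[
A_n(u,x)=\frac{2\sqrt n}{v}\,(v-b_k)\,f_k(v).
\]
By Stirling's formula, $b_k-r_k\to0$ and $f_k(r_k)\to1/(2\sqrt\pi)$ as $k\to\infty$. In particular both sequences are bounded. Since $(\ln f_k)'(r_k)=0$ and $(\ln f_k)''(\xi)=-1-r_k^2/\xi^2$, Taylor's theorem yields
\[
f_k(v)=f_k(r_k)\exp\Big[-\frac12\Big(1+\frac{r_k^2}{\xi^2}\Big)(v-r_k)^2\Big]
\]
for some $\xi$ between $r_k$ and $v$. Finally,
\[
v-r_k=t+x+\frac{\lfloor2\sqrt n\,u\rfloor+1}{\sqrt n+r_k}\ge t+x+u.
\]

For fixed $(u,x)$, the numbers $k/n$, $v/\sqrt n$ and $r_k/\xi$ tend to $1$, and $v-r_k\to t+x+u$. Thus
\[
A_n(u,x)\to(t+x+u)\,g(t+x+u)=A_\infty(u,x).
\]
Moreover, with absolute constants $C$ and $C'$,
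\[
|A_n(u,x)|\le C\big(1+|v-r_k|\big)\e^{-\frac12(v-r_k)^2}\le C'\e^{-(v-r_k)}\le C'\e^{-t-x-u}.
\]
The lemma follows by dominated convergence.
\end{proof}

By Lemma \ref{L1} each term of \eqref{series} converges, and \eqref{bound} supplies a summable majorant. Therefore
\begin{equation}\label{limit}
\lim_{n\to\infty}\E\,Q_{N_n(\sqrt n+t)}(a)=\sum_{m=0}^\infty(-a)^mM_m(A_\infty),\qquad a\in\mathbb C.
\end{equation}

\section{Proof of Theorem \ref{main} - final steps}\label{s4}

The limiting kernel $A_\infty$ is symmetric. For such kernels only interlacing minors matter.

\begin{lem}[{cf.\ \cite{HLS,GLS}}]\label{CD}
If $A\in L^1(\R_+^2)$ satisfies $A(u,x)=A(x,u)$, then
\[
M_m(A)=2^m\int_{0<x_1<u_1<x_2<\dots<x_m<u_m}\det\big[A(u_i,x_j)\big]\,\d u\,\d x.
\]
\end{lem}

\begin{proof}
Use the second form in \eqref{M}, and discard the null set where two of the $2m$ coordinates agree. Let $\ell_i$ be the number of coordinates strictly between $u_i$ and $x_i$. Exchanging $u_i$ with $x_i$ preserves Lebesgue measure, the product $\prod_jA(u_j,x_j)$ and every $\ell_j$. It multiplies $\sigma$ by
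\[
\prod_{j\ne i}\sgn\big[(u_j-u_i)(u_j-x_i)\big]\,\sgn\big[(x_j-u_i)(x_j-x_i)\big]=(-1)^{\ell_i}.
\]
Averaging over the group of order $2^m$ generated by these exchanges therefore restricts the integral to the set where all $\ell_i$ are even. On that set the integrand is invariant under the group.

List the $2m$ coordinates in increasing order. All $\ell_i$ are even exactly when each pair $\{u_i,x_i\}$ occupies one odd and one even place. Each orbit then has exactly one point at which the $x_i$ occupy the odd places. So we may restrict the integral to such points, at the cost of a factor $2^m$. Sorting the $u_i$ and the $x_i$ now restores the determinant, as in \eqref{M}.
\end{proof}

Apply Lemma \ref{CD} to $A_\infty$ and integrate the $i$th row over $u_i\in(x_i,x_{i+1})$, where $x_{m+1}:=\infty$. With one factor $2$ included, the entries of that row become $g(t+x_i+x_j)-g(t+x_{i+1}+x_j)$. Adding to each row all the rows below it gives
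\begin{equation}\label{Fred}
M_m(A_\infty)=\int_{W_m}\det\big[g(t+x_i+x_j)\big]_{i,j=1}^m\,\d x.
\end{equation}
Let $S_t$ be the operator on $L^2(\R_+)$ with kernel $g(t+x+y)$. On $\R_+^2$ this kernel agrees with a Schwartz function, so $S_t$ is trace class and its determinant is given by the Fredholm series. The substitution $x\mapsto t+2x$ makes $S_t$ unitarily equivalent to $\chi_tS\chi_t$ on $L^2(t,\infty)$. By \eqref{Fred}, the right hand side of \eqref{limit} is $\det(1-aS_t)=\det(1-a\chi_tS\chi_t)$. This proves \eqref{signed}.

Now take $a=\sqrt{\bar\gamma}$. Then $1-a^2=(1-\gamma)^2$, so
\[
Q_{2k}(\pm a)=(1-\gamma)^{2k},\qquad Q_{2k+1}(\pm a)=(1-\gamma)^{2k}(1\mp a).
\]
By \eqref{w} we have $w_++w_-=1$ and $a(w_+-w_-)=\gamma$. Hence
\[
(1-\gamma)^N=w_+Q_N(a)+w_-Q_N(-a)\qquad\text{for every }N\ge0.
\]
Insert this into \eqref{thin} and apply \eqref{signed} at $\pm a$. The limit $P(t;\gamma)$ exists and is given by \eqref{BB}.\qed

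\section{Proof of Theorem \ref{ZS} and Corollary \ref{gen}}\label{s5}

The Fourier transform $\e^{-z^2/4}$ of $g$ is less than $1$ for real $z\ne0$, so $\|S_tf\|<\|f\|$ for $f\neq0$. As $S_t$ is compact and self-adjoint, $\|S_t\|<1$. This norm is nonincreasing in $t$, being that of $\chi_tS\chi_t$.

Fix $a\in[0,1]$. Let $H:=aS_t$ and $h(x):=ag(t+x)$, and define $\beta:=(1-H^2)^{-1}h$ and $\alpha:=H\beta$ in $L^2(\R_+)$. These real functions satisfy the Marchenko equations
\begin{equation}\label{Mar}
\alpha(x)=\int_0^\infty h(x+u)\beta(u)\,\d u,\qquad\beta(x)=h(x)+\int_0^\infty h(x+u)\alpha(u)\,\d u,
\end{equation}
which we use to extend them to all $x\in\R$. By the Cauchy-Schwarz inequality they decay faster than any exponential at $+\infty$. Another use of \eqref{Mar} then shows that they are Schwartz functions.

\begin{lem}\label{sol}
Problem \ref{rhp} with parameters $(\frac t2,a^2)$ is uniquely solvable, and $Y_1^{12}(\frac t2,a^2)=\beta(0)$.
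\end{lem}

\begin{proof}
Define
\begin{align*}
U(z)&:=1-\int_{-\infty}^0\alpha(s)\e^{-\im sz}\d s,&V(z)&:=-\im\int_0^\infty\beta(s)\e^{\im sz}\d s,&&\Im z>0,\\
U(z)&:=1+\int_0^\infty\alpha(s)\e^{-\im sz}\d s,&V(z)&:=\im\int_{-\infty}^0\beta(s)\e^{\im sz}\d s,&&\Im z<0.
\end{align*}
Let $\phi(z):=\int_\R h(s)\e^{-\im sz}\d s=a\e^{-z^2/4+\im tz}$. The Fourier transforms of the equations \eqref{Mar} read
\[
U_--U_+=\im\phi(z)V_+,\qquad V_--V_+=\im\phi(-z)U_-,\qquad z\in\R.
\]
Since $r(z)\e^{\im tz}=-\im\phi(z)$ and $-\bar r(z)\e^{-\im tz}=-\im\phi(-z)$, this is the jump condition (2) for the row $(U,V)$. Replacing $z$ by $-z$ shows that the row $(-V(-z),U(-z))$ satisfies it too. In both half-planes, integration by parts gives
\[
U(z)=1-\im\alpha(0)z^{-1}+\mathcal O(z^{-2}),\qquad V(z)=\beta(0)z^{-1}+\mathcal O(z^{-2}).
\]
The two rows therefore form a solution. The jump matrix has determinant one, so uniqueness follows from Liouville's theorem.
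\end{proof}

Write $q(t):=\beta(0)$ and $p(t):=\alpha(0)$. Both are $\mathcal O(\e^{-t^2})$ as $t\to+\infty$. We have
\begin{equation}\label{tau}
\ln\det(1\mp H)=-\sum_{m=1}^\infty\frac{(\pm a)^m}m\tau_m,\qquad\tau_m:=\tr S_t^m=\int_{(t/2,\infty)^m}\prod_{i\in\mathbb Z/m\mathbb Z}g(x_i+x_{i+1})\,\d x.
\end{equation}
Differentiating the integral gives $a^m\partial_t\tau_m=-\frac m2(H^{m-1}h)(0)$. For $m\ge2$ we have $|(H^{m-1}h)(0)|\le\|h\|^2\|H\|^{m-2}$, so the series may be differentiated term by term:
\begin{equation}\label{d1}
\partial_t\ln\det(1\mp H)=\tfrac12(p\pm q).
\end{equation}
Next, $p=\langle h,(1-H^2)^{-1}h\rangle$ in $L^2(\R_+)$. The kernel of $H^2$ is $a^2\int_t^\infty g(x+s)g(y+s)\,\d s$, whose $t$-derivative is $-h(x)h(y)$. Hence $p'=2\langle h',\beta\rangle-p^2$. On the other hand, differentiating \eqref{Mar} in $x$ and using the symmetry of the kernel $h'(x+u)$ gives
\[
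\langle h',\beta\rangle=\langle\beta',\beta\rangle-\langle\alpha',\alpha\rangle=\tfrac12(p^2-q^2).
\]
So $p'=-q^2$. The determinants tend to $1$ as $t\to+\infty$, and integrating \eqref{d1} yields
\[
\ln\det(1\mp aS_t)=-\frac12\int_t^\infty(x-t)q(x)^2\,\d x\mp\frac12\int_t^\infty q(x)\,\d x.
\]
For $a=\sqrt{\bar\gamma}$, Lemma \ref{sol} gives $y(\frac x2;\bar\gamma)=2\im q(x)$ and $\mu(t;\bar\gamma)=\int_t^\infty q(x)\,\d x$. Thus \eqref{BB} turns into \eqref{ZSf}.

By \eqref{thin} and Theorem \ref{main}, the generating functions $\E\,z^{N_n(\sqrt n+t)}$ converge on $[0,1]$ to $P(t;1-z)$. This limit is continuous in $z$ by \eqref{BB}. Corollary \ref{gen} follows from the continuity theorem for generating functions.\qed

\section{Proof of Theorem \ref{tails}}\label{s6}

Throughout this section $a=\sqrt{\bar\gamma}$.

\subsection{Right tail asymptotics}
By \eqref{BB} and \eqref{Fred},
\[
P(t;\gamma)=\sum_{m\ge0}\big(w_+(-a)^m+w_-a^m\big)M_m(A_\infty).
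\]
The first two coefficients are $1$ and $-\gamma$, and the others have modulus at most $1$. For $t\ge0$ we have $A_\infty\ge0$ and $M_1(A_\infty)=\|A_\infty\|_1=\frac14\erfc(t)$. By \eqref{bound}, the terms with $m\ge2$ contribute $\mathcal O(\erfc(t)^2)=\mathcal O(t^{-2}\e^{-2t^2})$.

\subsection{Left tail asymptotics}
Let $a<1$ and $t<0$. We examine the traces in \eqref{tau}. For odd $m$ the linear map $x\mapsto(x_i+x_{i+1})_i$ has determinant $2$, so $\tau_m$ increases to $\frac12$ as $t\to-\infty$.

For $m=2k$, substitute $x_i=(-1)^i(v+B_i)$ with $B_0=B_{2k}=0$. The integrand becomes $(2\pi k)^{-1/2}$ times the density of a random walk bridge $(B_i)$ with $2k$ steps of density $g$. Integrating out $v$ gives
\[
\tau_{2k}=\frac{\E\big(|t|-D_k\big)_+}{\sqrt{2\pi k}}=\frac{|t|-\E D_k+\E\big(D_k-|t|\big)_+}{\sqrt{2\pi k}},\qquad D_k:=\max_{i\text{ odd}}B_i-\min_{i\text{ even}}B_i.
\]
The steps of the bridge are exchangeable, its law is symmetric, and $\E B_1=0$. Hence $\E D_k=2\,\E\max_jB_{2j}$.

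Kac's identity \cite{Ka} states that the partial sums $T_1,\dots,T_k$ of exchangeable integrable variables satisfy $\E\max(0,T_1,\dots,T_k)=\sum_{j=1}^k\E(T_j)_+/j$. Since $B_{2j}$ is centered Gaussian with variance $j(k-j)/k$, we get
\[
\frac{\E D_k}{\sqrt{2\pi k}}=\frac1{\pi k}\sum_{j=1}^{k-1}\sqrt{\frac{k-j}j}=\frac{\eta_k}{2\pi},
\]
where the last step averages the terms $j$ and $k-j$. The remainder $\E(D_k-|t|)_+$ tends to $0$ as $t\to-\infty$. It is at most $2\sum_i\E|B_i|$, which grows polynomially in $k$. As $a<1$, dominated convergence in \eqref{tau} gives
\[
\ln\det(1\mp aS_t)=\frac t{2\sqrt{2\pi}}\Li_{\frac32}(a^2)+\frac1{4\pi}\sum_{k=1}^\infty\frac{\eta_k}k\,a^{2k}\mp\frac14\ln\frac{1+a}{1-a}+o(1).
\]
Insert this into \eqref{BB}. By \eqref{w},
\[
w_+\Big(\frac{1-a}{1+a}\Big)^{\frac14}+w_-\Big(\frac{1+a}{1-a}\Big)^{\frac14}=\sqrt{\frac2{2-\gamma}}\,(1-\bar\gamma)^{\frac14},
\]
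and expanding $\frac14\ln(1-\bar\gamma)$ in powers of $\bar\gamma$ gives \eqref{left}.\qed

\appendix
\section{Two Gaussian integrals}\label{app}

\begin{proof}[Proof of Lemma \ref{EKS}]
The case $n=1$ is immediate. For $n\ge2$ we follow \cite{EKS}. For $v$ in the open upper unit hemisphere of $\R^n$, choose an orthogonal matrix $O_v$ that has first column $v$ and depends smoothly on $v$. Consider the map
\[
(v,x,w,Y)\mapsto X=O_vLO_v^\intercal,\qquad L=\begin{bmatrix}x&w^\intercal\\0&Y\end{bmatrix},\qquad x\in\R,\quad w\in\R^{n-1},\quad Y\in\R^{(n-1)\times(n-1)}.
\]
For almost every $X$ the preimages correspond bijectively to the real eigenvalues $x$ of $X$, and $\det(\cdot-X)=(\cdot-x)\det(\cdot-Y)$.

With $\Omega:=O_v^\intercal\d O_v$ we have $O_v^\intercal(\d X)O_v=\d L+\Omega L-L\Omega$. The lower left block is $(x-Y)\omega$, where $\omega$ lists the components of $\d v$ in an orthonormal basis of the tangent space. The other blocks are $\d x$, $\d w^\intercal$ and $\d Y$, plus terms linear in $\d v$. So the Jacobian is $|\det(x-Y)|$.

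Also $\tr XX^\intercal=x^2+|w|^2+\tr YY^\intercal$, and the hemisphere has area $\pi^{n/2}/\Gamma(n/2)$. Apply the area formula and integrate out $v$ and $w$. What remains is the Ginibre law for $Y$, the weight $\e^{-x^2/2}|\det(x-Y)|$, and the constant $(2\pi)^{-n/2}\pi^{n/2}/\Gamma(n/2)=c_n$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Schur}]
We use the classical argument with spherical vectors. Let $\varrho$ be the irreducible polynomial representation of $\mathrm{GL}_\nu(\R)$ with character $s_\kappa$, and let $\zeta$ be its highest weight vector, see \cite[Lecture 15]{FH}. With $\kappa_{\nu+1}:=0$, one may take $\zeta=\bigotimes_i(e_1\wedge\dots\wedge e_i)^{\otimes(\kappa_i-\kappa_{i+1})}$. Thus $\varrho(R)\zeta=\prod_iR_{ii}^{\kappa_i}\,\zeta$ for upper triangular $R$. Moreover $\langle\varrho(G)\zeta,\zeta\rangle=\prod_i\delta_i(G)^{\kappa_i-\kappa_{i+1}}$, where $\delta_i$ is the leading principal minor of order $i$ and $\|\zeta\|=1$.

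Let $\Pi$ be the Haar average of $\varrho$ over $\mathrm O(\nu)$. It is a projection with $\Pi\varrho(O)=\Pi$ for orthogonal $O$. The vectors $\varrho(G)\zeta$ span the representation, and each $G$ factors as $OR$. Hence the range of $\Pi$ is spanned by $\Pi\zeta$.

The law of $\X_\nu$ is invariant under orthogonal multiplication on either side, so $T:=\E\,\varrho(\X_\nu)$ satisfies $T=\Pi T=T\Pi$. In the Gram-Schmidt factorization $\X_\nu=OR$, the entries $R_{ii}$ are independent and have the $\chi$ densities $2f_{\nu-i+1}$ on $\R_+$. Therefore
\[
T\,\Pi\zeta=\Pi T\zeta=C_\kappa\,\Pi\zeta,\qquad C_\kappa:=\prod_i\E R_{ii}^{\kappa_i}=\prod_i\frac{c_{\nu-i+1}}{c_{\nu-i+1+\kappa_i}}.
\]
It follows that $T=C_\kappa\Pi$. So $\E\,s_\kappa(\X_\nu)=\tr T$ equals $C_\kappa$ if $\Pi\zeta\ne0$, and $0$ otherwise.

If some $\kappa_i$ is odd, the reflection in the $i$th coordinate sends $\zeta$ to $-\zeta$, and so $\Pi\zeta=0$. If all $\kappa_i$ are even, then $\langle\varrho(O)\zeta,\zeta\rangle$ is continuous, nonnegative and equal to $1$ at the identity. Hence $\langle\Pi\zeta,\zeta\rangle>0$.
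\end{proof}

\end{document}
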